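\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}\,}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}
\begin{document}
\title{\bf Inertia of distance matrices on spherical and projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
On a sphere, the matrix of geodesic distances raised to a power $\gamma\le1$ has a single positive eigenvalue. We determine the asymptotic inertia for all other exponents and for all projective spaces, in dimension at least two. Up to an explicit critical exponent the number of positive eigenvalues is bounded. Above it, for $N$ uniform random points, the proportions of positive and of negative eigenvalues both tend to $1/2$. On spheres with $1<\gamma<2$ we also find the limit for every continuous density, and the asymptotic maximum over all configurations.
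\end{abstract}

\section{Introduction}

The mutual distances $\theta_{ij}=\theta(x_i,x_j)$ of $N$ independent random points in a metric space form a random matrix. This ensemble was introduced by Vershik \cite{Vershik}, and its spectrum was studied in \cite{BBS03}. Its most rigid feature is the inertia, that is, the numbers $N_+$, $N_-$, $N_0$ of positive, negative and zero eigenvalues. Bogomolny, Bohigas and Schmit \cite{BBS}, following Schoenberg \cite{Schoenberg}, showed that
\begin{equation}
M^{(\gamma)}_{ij}=\theta_{ij}^{\gamma},\qquad i,j=1,\ldots,N,
\end{equation}
has $N_+\le1$ in euclidean space for $0<\gamma\le2$, and on spheres for $0<\gamma\le1$. The proof rests on an isometric embedding and says nothing when no embedding exists.

The results we know outside this range are qualitative. Negative type fails on spheres for $\gamma>1$ \cite{Istas}. It also fails for the geodesic distance of projective spaces; see \cite{Gangolli}, and \cite{BMN,BG} for recent work on the signs of the spherical expansions. For $\gamma=2$ the integral operator with kernel $\theta^2$ has infinitely many eigenvalues of each sign on spheres and real projective spaces \cite{KST,MS}. Closest to our subject, Kroshnin, Ma and Stepanov \cite{KMS} proved that $N_\pm$ converge to the inertia indices of this operator, so that both tend to infinity in these examples. They also showed, on the Rado graph, that the limit of $N_+/N_-$ may depend on the measure. Convergence to the operator \cite{KG} gives no growth rate for $N_\pm$, because on the scale of the operator the bulk of the spectrum collapses to zero.

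The purpose of this paper is to find the leading behaviour of $N_\pm$. Let $X$ be a sphere, a real, complex or quaternionic projective space, or the Cayley plane. These are the compact connected two-point homogeneous spaces. We take $X$ of diameter $\pi$ and real dimension $n\ge2$, with invariant probability measure $\mu$. Put $k=n$ for the sphere and $k=1,2,4,8$, respectively, for the projective spaces, where $k<n$. The points at distance $\pi$ from a given point form a manifold of dimension $n-k$. Define
\begin{equation}
\gamma_c=1-\frac{n-k}{2}\ .
\end{equation}
Thus $\gamma_c=1$ for spheres, $\gamma_c=1/2$ for $\mathbb{RP}^2$, and $\gamma_c\le0$ in all other cases.

Let $\mathcal F_\gamma$ be the class of functions $F$ which are continuous on $[0,\pi]$, smooth on $(0,\pi]$, and given near $0$ by a convergent series $F_0+F_1\theta^\gamma+F_2\theta^{2\gamma}+\ldots$. It contains $\theta^\gamma$ and $\exp(-\lambda^2\theta^\gamma)$.

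\begin{theorem}\label{main}
Let $\gamma>0$.

(a) If $\gamma\le\gamma_c$, then $N_+(M^{(\gamma)})$ is bounded independently of $N$ and of the points.

(b) If $\gamma>\gamma_c$ and $x_1,x_2,\ldots$ are independent with law $\mu$, then almost surely
\begin{equation}
\lim_{N\to\infty}\frac{N_+}{N}=\lim_{N\to\infty}\frac{N_-}{N}=\frac12
\label{half}
\end{equation}
for $M^{(\gamma)}$. The same holds for the matrix $F(\theta_{ij})$ whenever $F\in\mathcal F_\gamma$ and $F'(\pi)\ne0$. On a sphere, $\mu$ may be replaced by any bounded density with $f(x)=f(-x)$.
\end{theorem}

For spheres, part (a) is the result of \cite{BBS}, and part (b) shows that at $\gamma=1$ the number of positive eigenvalues jumps from $1$ to about $N/2$. The next theorem shows that these eigenvalues count antipodal pairs.

\begin{theorem}\label{second}
Let $X$ be a sphere of dimension $n\ge2$ and let $1<\gamma<2$.

(a) The maximum of $N_+(M^{(\gamma)})$ over all sets of $N$ points is $N/2+o(N)$.

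(b) For independent points with a continuous density $f$, almost surely
\begin{equation}
\lim_{N\to\infty}\frac{N_+}{N}=\frac12\int\min\bigl(f(x),f(-x)\bigr)\,d\mu(x)\ .
\end{equation}
\end{theorem}

The paper is organized as follows. Section~\ref{zonal} recalls the spherical expansion, from which the value of $\gamma_c$ and Theorem~\ref{main}(a) follow by a routine calculation. The substance lies in the passage from the operator to the matrices. Section~\ref{band} reduces (\ref{half}) to two properties of the rescaled spectrum: it is asymptotically symmetric, and it has no atom at zero. They are proved for spheres in Section~\ref{spheres}, and for projective spaces in Sections~\ref{moments} and~\ref{small}. Theorem~\ref{second} is proved in Section~\ref{other}, and Section~\ref{conclusion} summarizes the results. Two analytic lemmas are proved in the Appendix.

\section{Zonal kernels}\label{zonal}

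We use the following standard facts \cite{Gangolli,BG,Szego}. The distance from a fixed point to a uniform one has density proportional to $\sin^{n-1}(\theta/2)\cos^{k-1}(\theta/2)$. The space $L^2(X)$ is the sum of irreducible subspaces $H_\ell$ of dimensions $m_\ell=c\,\ell^{n-1}(1+O(1/\ell))$. The projector on $H_\ell$ has kernel $m_\ell\varphi_\ell(\theta)$, where
\[
\varphi_\ell(\theta)=\frac{P_\ell^{(a,b)}(\cos\theta)}{P_\ell^{(a,b)}(1)}\ ,\qquad a=\frac n2-1,\quad b=\frac k2-1 .
\]
One has $|\varphi_\ell|\le1$ and, by \cite[Theorem 7.32.2]{Szego},
\begin{equation}
|\varphi_\ell(\theta)|\le C(\ell\theta)^{-(n-1)/2},\qquad 0<\theta\le\pi/2 .
\label{decay}
\end{equation}
Here and below $c$ and $C$ are positive constants which may change from line to line. Subscripts indicate dependence on parameters.

A zonal kernel $h(x,y)=h(\theta(x,y))$ acts on $H_\ell$ as the number $\hat h(\ell)=\int h\varphi_\ell\,d\mu$. We have $h=\sum m_\ell\hat h(\ell)\varphi_\ell$ in $L^2$, and $\int h^2d\mu=\sum m_\ell\hat h(\ell)^2$. In the recurrence
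\[
\cos\theta\,\varphi_\ell=\alpha_\ell\varphi_{\ell+1}+\zeta_\ell\varphi_\ell+\alpha'_\ell\varphi_{\ell-1}
\]
the coefficients sum to $1$, and $m_\ell\alpha_\ell=m_{\ell+1}\alpha'_{\ell+1}$. Moreover $\alpha_\ell>0$, $\alpha_\ell\to1/2$ and $\zeta_\ell=O(\ell^{-2})$. The first two properties give
\begin{equation}
\int(1\pm\cos\theta)h^2d\mu=\sum_\ell m_\ell\alpha_\ell\bigl(\hat h(\ell+1)\pm\hat h(\ell)\bigr)^2+(1\pm1)\sum_\ell m_\ell\zeta_\ell\hat h(\ell)^2 .
\label{dirichlet}
\end{equation}

Put $\beta=1+(n+k)/2=n+\gamma_c$. The following lemma is proved in the Appendix.

\begin{lemma}\label{coef}
There is $c_X>0$ such that, for $F\in\mathcal F_\gamma$ and $\ell\to\infty$,
\[
\frac{\hat F(\ell)}{c_X}=\bigl(F_1a_\gamma+o(1)\bigr)\ell^{-n-\gamma}+(-1)^\ell\bigl(F'(\pi)b_k+O(1/\ell)\bigr)\ell^{-\beta},
\]
where $a_\gamma=2^\gamma\,\Gamma(\frac{n+\gamma}2)/\Gamma(-\frac\gamma2)$ and $b_k=\Gamma(\frac{k+1}2)/\sqrt\pi$.
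\end{lemma}

Note that $a_\gamma<0$ for $0<\gamma<2$. The matrix $\varphi_\ell(\theta_{ij})$ is positive semidefinite of rank at most $m_\ell$. So if $\hat F(\ell)\le0$ for $\ell>\ell_0$ and $\sum m_\ell|\hat F(\ell)|<\infty$, then for all configurations
\begin{equation}
N_+\bigl(F(\theta_{ij})\bigr)\le m_0+\ldots+m_{\ell_0}\ .
\label{bounded}
\end{equation}
By Lemma~\ref{coef} this applies to $F=\theta^\gamma$ when $\gamma<\gamma_c$. It also applies on $\mathbb{RP}^2$ when $\gamma=1/2$, because
\[
|a_{1/2}|=\frac{\sqrt2\,\Gamma(5/4)}{4\,\Gamma(3/4)}>\frac14>\frac1{2\pi}=F'(\pi)b_1 .
\]
The remaining case, $\gamma=1$ on a sphere, is in \cite{BBS}. This proves Theorem~\ref{main}(a).

\section{Band-limited matrices}\label{band}

From now until Section~\ref{other}, $F$ and the points are as in Theorem~\ref{main}(b). Lemma~\ref{coef} gives, with a constant $B\neq0$,
\begin{equation}
\hat F(\ell)=(-1)^\ell B\ell^{-\beta}\bigl(1+O(1/\ell)\bigr)+O(\ell^{-n-\gamma}),\qquad n+\gamma>\beta .
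\label{Fhat}
\end{equation}
For $\Lambda\ge1$ put $K_\Lambda=\Lambda^{\beta-n}F/B$. Then $\Lambda^n\hat K_\Lambda(\ell)=(-1)^\ell(\Lambda/\ell)^\beta(1+o(1))$ as $\ell\to\infty$. It suffices to prove (\ref{half}) for
\[
M_{ij}=K_L(x_i,x_j),\qquad L=N^{1/n}.
\]

For small $\eps>0$ choose a Lipschitz function $s$ with $0\le s(t)\le t^{-\beta}$, equal to $t^{-\beta}$ on $[2\eps,1/\eps]$ and to zero outside $[\eps,2/\eps]$. Define a kernel $A_\Lambda$ and a matrix $A$ by
\[
\Lambda^n\hat A_\Lambda(\ell)=(-1)^\ell s(\ell/\Lambda),\qquad A_{ij}=A_L(x_i,x_j).
\]
By (\ref{dirichlet}), this kernel is concentrated near $\theta=\pi$:
\begin{equation}
\Lambda^n\int A_\Lambda^2\,d\mu\le C_\eps,\qquad \Lambda^n\int(\pi-\theta)^2A_\Lambda^2\,d\mu\le C_\eps\Lambda^{-2}.
\label{local}
\end{equation}

For a symmetric $N\times N$ matrix $Y$, let $\rho(Y)$ be the least $t$ such that at most $tN$ eigenvalues exceed $t$ in modulus. Then $Y$ is the sum of a matrix of rank at most $\rho N$ and a matrix of norm at most $\rho$. The function $\rho$ is subadditive, and $\rho(Y)^3\le N^{-1}\sum Y_{ij}^2$. Put
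\[
P_\eta(Y)=\eta^2(\eta^2+Y^2)^{-1}=\eta\operatorname{Im}(Y-i\eta)^{-1},\qquad\eta>0 .
\]
Interlacing, Weyl's inequality and the resolvent identity give
\begin{equation}
\begin{split}
|\tr\phi(Y)-\tr\phi(Y')|&\le C_\phi N\rho(Y-Y'),\\
\|P_\eta(Y)-P_\eta(Y')\|_1&\le C_\eta N\rho(Y-Y').
\end{split}
\label{perturb}
\end{equation}
Here $\phi$ is Lipschitz and of bounded variation, and $\|\cdot\|_1$ is the trace norm.

\begin{lemma}\label{approx}
$\displaystyle\lim_{\eps\to0}\limsup_{N\to\infty}\E\rho(M-A)=0$.
\end{lemma}

We first check that
\begin{equation}
F(0)-\sum_{\ell\le\Lambda}m_\ell\hat F(\ell)=o(\Lambda^{n-\beta}).
\label{partial}
\end{equation}
By (\ref{Fhat}), the terms of the sum are a constant times $(-1)^\ell\ell^{n-1-\beta}$, plus $O(\ell^{n-2-\beta}+\ell^{-1-\gamma})$. If $\beta<n$, the left side is therefore $O(\Lambda^{n-1-\beta}+\log\Lambda)$. If $\beta\ge n$, the series converges, and its sum equals its Abel sum $F(0)$ \cite[Section 2]{BG}. The tail is then $O(\Lambda^{n-1-\beta}+\Lambda^{-\gamma})$. Both cases give (\ref{partial}).

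The frequencies $\ell\le2\eps L$ of $K_L-A_L$ contribute a matrix of rank at most $C\eps^nN$. Let $h$ be the remaining kernel. Parseval's formula gives $N\int h^2d\mu\le C\eps^{2\beta-n}+o(1)$, and $2\beta>n$. Any sum of $m_\ell\hat A_L(\ell)$ over an interval of frequencies is $O_\eps(1/L)$, by the alternation of signs. Together with (\ref{partial}) this gives $h(0)\to0$. Since the density of the points is bounded,
\[
N^{-1}\E\sum_{i,j}h(x_i,x_j)^2\le C\eps^{2\beta-n}+o(1),
\]
and the lemma follows.

\medskip
Write $P=P_\eta(M)$ and $\kappa(\eta)=\limsup_N N^{-1}\E\tr P$. This is an increasing function of $\eta$. We shall prove two statements:
\begin{align}
&N^{-1}\E\tr\phi(M)\to0\quad\mbox{for odd Lipschitz $\phi$ of bounded variation},\label{S}\\
&\kappa(\eta)\to0\quad\mbox{as }\eta\to0 .\label{Z}
\end{align}
They imply (\ref{half}). Indeed, for $\phi(t)=\max(-1,\min(1,t/\eta))$ we have
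\[
|N_+-N_--\tr\phi(M)|\le2\tr P,\qquad N_0\le\tr P .
\]
Hence $\E N_\pm/N\to1/2$. Moving one point changes $N_\pm$ by at most one. The bounded differences inequality \cite[Theorem 6.2]{BLM} and the Borel--Cantelli lemma then give almost sure convergence.

We need two standard consequences of the Schur complement formula. Let $P^{(i)}$ be the matrix $P_\eta$ formed without the point $x_i$ and completed by zeros. Let $r(x)$ be the vector with entries $K_L(x,x_j)$, $j\ne i$. Then
\begin{equation}
\|P-P^{(i)}\|_1\le1,\qquad P_{ii}\le\frac{\eta^2}{\eta^2+r(x_i)^TP^{(i)}r(x_i)}\ .
\label{schur}
\end{equation}
To see this, put $G=(M-i\eta)^{-1}$. The first bound follows from $G-G^{(i)}=Ge_ie_i^TG/G_{ii}$ and $\eta\|Ge_i\|^2=\operatorname{Im}G_{ii}$. The second follows from $1/G_{ii}=M_{ii}-i\eta-r^TG^{(i)}r$.

\section{Spherical spaces}\label{spheres}

In this Section we prove (\ref{S}) and (\ref{Z}) on the sphere. The matrix $A$ does not depend on $F$. So, by Lemma~\ref{approx} and (\ref{perturb}), it is enough to treat one kernel. We choose $F=\cos(\theta/2)\in\mathcal F_2$, for which
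\[
K_L(x,y)=c_0L\,|x+y|,\qquad c_0\neq0 .
\]

Let $z(x)\in\mathbb R^n$ be $L$ times the stereographic projection which maps the upper hemisphere onto the unit ball. Fix $R\ge1$, and take the cubes of the grid $R\mathbb Z^n$ contained in the ball $|z|<L$. We call their preimages cells. There are at most $CN/R^n$ cells $Q$, each of measure at most $CR^n/N$. The sets $\pm Q$ are disjoint and cover the sphere up to measure $o(1)$. Put
\[
t_Q(\eta)=\sum_{x_i\in Q}P_{ii}\ .
\]
The proof of (\ref{Z}) compares two facts: $t_Q$ and $t_{-Q}$ are nearly equal, but they cannot both be large.

Let $\tilde A$ retain the entries of $A$ which join a cell $Q$ to $-Q$. An off-diagonal entry is discarded only in two cases. Either $\pi-\theta_{ij}>\sqrt R/L$, or $x_i$ lies in the set of points which are in no $\pm Q$ or are within $\sqrt R/L$ of a boundary. This set has measure at most $CR^{-1/2}+o(1)$. By (\ref{local}), and since $A_L(0)\to0$,
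\begin{equation}
N^{-1}\E\sum_{i,j}(A-\tilde A)_{ij}^2\le C_\eps R^{-1/2}+o(1).
\label{blocks}
\end{equation}
The matrix $\tilde A$ is a direct sum of a zero block and blocks $\bigl(\begin{smallmatrix}0&Y\\Y^T&0\end{smallmatrix}\bigr)$. Its spectrum is therefore symmetric, and (\ref{S}) follows from (\ref{perturb}), (\ref{blocks}) and Lemma~\ref{approx}.

The matrices $YY^T$ and $Y^TY$ have the same non-zero eigenvalues. So, for $\tilde A$ in place of $M$, the difference $t_Q-t_{-Q}$ equals the difference of the numbers of points in $Q$ and $-Q$. As the density is even and bounded, the expected modulus of this difference is at most $CR^{n/2}$. Sum over the cells and use (\ref{perturb}), (\ref{blocks}) and Lemma~\ref{approx} again. We obtain, for each $\eta>0$,
\begin{equation}
\lim_{R\to\infty}\limsup_{N\to\infty}\frac1N\E\sum_Q|t_Q(\eta)-t_{-Q}(\eta)|=0 .
\label{balance}
\end{equation}

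The second fact needs $n\ge2$. It rests on the following lemma, proved in the Appendix.

\begin{lemma}\label{remez}
Fix $n\ge2$, $R$ and $T$. Consider finite sums $g(z)=\sum_jw_j|z-z_j|$ on $\mathbb R^n$ with $|w_j|\le1$ and $\sum_j(1+|z_j|)^{-n-1}\le T$. Suppose that $z_1\in[0,R]^n$, $|w_1|\ge1/T$, and $|z_j-z_1|\ge1/T$ for $j\neq1$. Then the volume of $\{z\in[0,R]^n:|g(z)|\le t\}$ tends to zero with $t$, uniformly over all such $g$.
\end{lemma}

Fix $i$ and a cell $Q$ whose cube is $z_Q+[0,R]^n$. Put $z_j=z(-x_j)$ for $j\neq i$. Consider the event that
\begin{itemize}
\item $\sum_j(1+|z_j-z_Q|)^{-n-1}\le T$;
\item the cube contains at most $T$ of the $z_j$, each at distance at least $1/T$ from all the other $z_j$.
\end{itemize}
The intensity of the points $z_j$ is bounded. Hence the probability that this event fails is at most some $\delta_R(T)$, independent of $N$ and $Q$, which tends to zero as $T\to\infty$.

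Suppose that the event holds and that $t_{-Q}>2$. By (\ref{schur}), $\sum_{x_j\in-Q}P^{(i)}_{jj}>1$, so $P^{(i)}_{ll}\ge1/T$ for some $x_l\in-Q$. The index $l$ can be chosen without reference to $x_i$. The vector $w=P^{(i)}e_l$ satisfies
\[
|w_j|\le1,\qquad w_l\ge1/T,\qquad (w\cdot r)^2\le r^TP^{(i)}r .
\]
The formula for the chordal distance in stereographic coordinates reads
\[
L|x+x_j|=\frac{2|z(x)-z_j|}{\sqrt{(1+|z(x)|^2/L^2)(1+|z_j|^2/L^2)}}\ .
\]
Hence $|w\cdot r(x)|\ge|c_0\,g(z(x)-z_Q)|$ for $x\in Q$, where $g$ satisfies Lemma~\ref{remez} with $2T$ in place of $T$. Integrating the second bound of (\ref{schur}) over $x_i$ gives
\[
\E\bigl[P_{ii}\,;\ x_i\in Q,\ t_{-Q}>2\bigr]\le\frac CN\Bigl(R^n\delta_R(T)+\sup_g\int_{[0,R]^n}\frac{\eta^2\,dz}{\eta^2+c_0^2g(z)^2}\Bigr).
\]
Now $\min(t_Q,t_{-Q})\le2+t_Q\mathbf 1(t_{-Q}>2)$. Sum over $i$ and $Q$, let $\eta\to0$, and then let $T\to\infty$. By Lemma~\ref{remez},
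\begin{equation}
\limsup_{\eta\to0}\limsup_{N\to\infty}\frac1N\E\sum_Q\min\bigl(t_Q(\eta),t_{-Q}(\eta)\bigr)\le CR^{-n}.
\label{exclusion}
\end{equation}

It remains to combine (\ref{balance}) and (\ref{exclusion}). For $\eta<\eta_0$ write $t_\pm=t_{\pm Q}(\eta)$ and $t^0_\pm=t_{\pm Q}(\eta_0)$. Since $0\le t_\pm\le t_\pm^0$,
\[
2(t_++t_-)\le t^0_++t^0_-+2\min(t_+,t_-)+|t_+^0-t_-^0| .
\]
Sum over $Q$, take expectations and divide by $N$. Then let $N\to\infty$, $\eta\to0$ and $R\to\infty$, in this order. The result is $2\kappa(0+)\le\kappa(\eta_0)$ for every $\eta_0$. Thus $\kappa(0+)=0$, which is (\ref{Z}).

\section{Odd moments on projective spaces}\label{moments}

Now let $k<n$. There is no antipodal map, and we prove (\ref{S}) by showing that the odd moments of $A$ tend to zero. The organization of graph sums by edge connectivity is as in \cite{MingoSpeicher}. Pairs of disjoint spanning trees have been used to bound such sums for band matrices \cite{YYY}.

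Let a zonal kernel $h$ have no frequencies above $C\Lambda$, with $\Lambda$ large. It is a trigonometric polynomial in $\theta$. By Bernstein's inequality, $|h|\ge\|h\|_\infty/2$ on an interval of length $c/\Lambda$ containing a point of maximum. The corresponding shell in $X$ has measure at least $c\Lambda^{-n}$. If the maximum is at $\theta\ge\pi/2$, the shell has measure at least $c\Lambda^{-k}$. Therefore
\begin{equation}
\|h\|_\infty^2\le C\Lambda^n\int_{\theta\le3\pi/4}h^2d\mu+C\Lambda^k\int h^2d\mu .
\label{sup}
\end{equation}

Consider sequences $h=h_N$ with no frequencies above $CL$ and with $N|\hat h(\ell)|\le C$. For these, $\|h\|_\infty$ and $N\int h^2d\mu$ are bounded. Call such a sequence \emph{even} if $N\int(1-\cos\theta)h^2d\mu\to0$, and \emph{odd} if $N\int(1+\cos\theta)h^2d\mu\to0$. The kernel $A_L$ is odd by (\ref{local}). Odd kernels tend to zero uniformly, by (\ref{sup}) and $k<n$.

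By (\ref{dirichlet}), $h$ is even or odd exactly when
\[
N\sum_\ell m_\ell\bigl(\hat h(\ell+1)\mp\hat h(\ell)\bigr)^2\to0 ,
\]
with the upper sign in the even case. The composition
\[
(h*h')(x,y)=N\int h(x,z)h'(z,y)\,d\mu(z)
\]
multiplies the bounded sequences $N\hat h$ and $N\hat h'$. It follows that parities add under composition.

\begin{lemma}\label{graph}
Let $\Gamma$ be a connected multigraph with vertex set $V$ and all degrees even. Let each edge $e$ carry an even or an odd kernel $h_e$, evaluated at its endpoints. Then
\[
t(\Gamma)=N^{|V|-1}\int_{X^V}\prod_eh_e\,d\mu^V
\]
is bounded. It tends to zero if the number of odd edges is odd.
\end{lemma}

The proof is by induction on $|V|$. A loop gives a bounded factor $h_e(0)$, which tends to zero if the loop is odd. So we may assume that there are no loops.

Let $S\subset V$ be a minimal non-empty set left by at most two edges; possibly $S=V$. Let $H$ be the subgraph induced on $S$, and define the signed measure
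\[
d\lambda=N^{|S|-1}\prod_{e\in H}h_e\,d\mu^S .
\]
We claim that:
\begin{itemize}
\item[(i)] the total variation of $\lambda$ is bounded, and tends to zero if $H$ has an odd edge;
\item[(ii)] if all edges of $H$ are even, the variation of $\lambda$ on configurations of diameter greater than any fixed $\delta>0$ tends to zero.
\end{itemize}

This is clear if $|S|=1$. Otherwise divide $S$ into $q\ge2$ parts. All cuts of $\Gamma$ are even, so by minimality at least four edges leave each part. Hence at least $2q-1$ edges of $H$ join different parts. The theorem of Tutte and Nash-Williams \cite{TNW} states that a multigraph has two edge-disjoint spanning trees if every such division has at least $2(q-1)$ crossing edges. So $H$ has two such trees $T_1,T_2$ avoiding any one prescribed edge. The Cauchy--Schwarz inequality, followed by integration along each tree, gives
\[
|\lambda|(X^S)\le\prod_{e\in H\setminus(T_1\cup T_2)}\|h_e\|_\infty\prod_{e\in T_1\cup T_2}\Bigl(N\int h_e^2\,d\mu\Bigr)^{1/2}.
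\]
Choosing the trees to avoid an odd edge, if there is one, proves (i). In a configuration of diameter greater than $\delta$, some edge of $T_1$ is longer than $\delta/|S|$. The same estimate with this restriction proves (ii).

If $S=V$, the lemma follows from (i). Otherwise exactly two edges $e_1,e_2$ leave $S$, from vertices $u,v$ which may coincide. Integration over $X^S$ replaces $S$, $e_1$ and $e_2$ by a single edge with kernel $h'$, where
\[
N\hat h'(\ell)=N\hat h_{e_1}(\ell)\cdot N\hat h_{e_2}(\ell)\cdot\int\varphi_\ell(\theta(x_u,x_v))\,d\lambda .
\]
The new graph is connected, has even degrees, and has the same value of $t$.

If $H$ has an odd edge, then $N\int h'^2d\mu\to0$, so $h'$ may be given either parity. If not, observe that $h'$ is the integral against $\lambda$ of the spherical means of $h_{e_1}*h_{e_2}$ of radius $\theta(x_u,x_v)$. A spherical mean is a contraction in $L^2$ and enlarges supports by at most its radius. By (ii), $h'$ has the parity of $h_{e_1}*h_{e_2}$. In both cases the parity of the number of odd edges can be preserved, and the induction is complete.

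\medskip
Group the terms of $\tr A^p$ according to which indices coincide. This gives
\[
N^{-1}\E\tr A^p=\sum_\Gamma(1+o(1))\,t(\Gamma),
\]
where $\Gamma$ runs over the quotients of the cycle of length $p$ and every edge carries $A_L$. By Lemma~\ref{graph}, this tends to zero for odd $p$.

To conclude that the spectrum is symmetric we need an exponential moment. Let $\psi(x)$ be the vector of an orthonormal basis of $\bigoplus_{\ell\le2L/\eps}H_\ell$. It has $D\le C_\eps N$ components, and $|\psi(x)|^2=D$. We have $-C_\eps\Pi\le A\le C_\eps\Pi$, where $\Pi_{ij}=\psi(x_i)\cdot\psi(x_j)/N$.

The non-zero eigenvalues of $\Pi$ are those of $\sum_iY_i$, where $Y_i=\psi(x_i)\psi(x_i)^T/N$. Each $\E e^{Y_i}$ is a scalar matrix, at most $1+C_\eps/N$. Iterating the Golden--Thompson inequality, as in \cite{AW}, gives
\[
\E\tr e^{\pm A/C_\eps}\le\E\tr e^\Pi\le N+D(1+C_\eps/N)^N .
\]
So the mean eigenvalue distributions of $A$ have a bounded exponential moment. Every limit point has vanishing odd moments and is therefore symmetric. Lemma~\ref{approx} now gives (\ref{S}).

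\section{Small eigenvalues on projective spaces}\label{small}

In this Section we prove (\ref{Z}) for $k<n$. If it fails, then $P^{1/2}r(x)$ is very small for a positive proportion of points $x$. We take a finite difference of $r$ along a geodesic, with a step shorter than the spacing of the points. The resulting vector behaves as if its coordinates were independent, so it cannot be nearly annihilated by $P$.

Suppose that $\kappa(0+)>3p>0$. For each $\eta$ we consider only the infinitely many $N$ with $\E\tr P>3pN$. Constants may depend on $p$, but no constant or $o(1)$ term below depends on $\eta$. Write $P'=P^{(N)}$, so that $\E\tr P'\ge2pN$ for large $N$. Call a point $x$ \emph{bad} if $r(x)^TP'r(x)\le\eta^2/p$. By (\ref{schur}), an independent uniform point is bad with probability at least $p$.

Let $\omega$ be an independent uniform unit tangent vector, and let $\omega(t)$ be its geodesic. Put
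\[
q=\lceil\beta\rceil,\qquad J=\lceil2q/p\rceil,\qquad\Lambda=\tau L,
\]
where $\tau\ge1$ will be fixed later. Each point $\omega(j/\Lambda)$, $j=1,\ldots,J$, is uniform. Hence more than $q$ of them are bad with probability at least $p-q/J\ge p/2$. So there are non-random distinct indices $j_0,\ldots,j_q$ whose points are all bad with probability at least $p_1=2^{-J-1}p$. There are finitely many possible sets of indices, and our estimates are uniform over them.

Choose $c_0,\ldots,c_q$ with $\sum c_i^2=1$ and $\sum c_ij_i^m=0$ for $0\le m<q$. Define
\[
v(\omega,y)=\sum_ic_iK_\Lambda\bigl(\omega(j_i/\Lambda),y\bigr),\qquad u(\omega,y)=\sum_ic_iA_\Lambda\bigl(\omega(j_i/\Lambda),y\bigr).
\]
Let $\mathbf v$ and $\mathbf u$ be the vectors of their values at $y=x_1,\ldots,x_{N-1}$. Since $K_\Lambda=\tau^{\beta-n}K_L$,
\begin{equation}
\mathbb P\bigl(\|P'^{1/2}\mathbf v\|\le C_\tau\eta\bigr)\ge p_1 .
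\label{upper}
\end{equation}
We shall derive a contradictory lower bound.

The integral $\sigma^2=\int u(\omega,y)^2d\mu(y)$ does not depend on $\omega$. Indeed,
\[
\sigma^2=\sum_\ell m_\ell\hat A_\Lambda(\ell)^2\Delta_\ell,\qquad\Delta_\ell=\sum_{i,i'}c_ic_{i'}\varphi_\ell\bigl((j_i-j_{i'})/\Lambda\bigr),
\]
and the analogous formula holds for $v-u$. The double sum annihilates polynomials of degree less than $2q$. By Bernstein's inequality $|\varphi_\ell^{(2q)}|\le\ell^{2q}$. So Taylor's formula gives $\Delta_\ell\le C\min(1,(\ell/\Lambda)^{2q})$. On the other hand, (\ref{decay}) gives $\Delta_\ell\ge1/2$ for $\ell\ge C\Lambda$. For small $\eps$ it follows that
\[
\sigma^2\ge c\Lambda^{-n},\qquad\int(v-u)^2d\mu\le\bigl(C\eps^n+C\eps^{2\beta-n}+o(1)\bigr)\Lambda^{-n},
\]
with $c$ and $C$ independent of $\eps$ and $\tau$. By Markov's inequality we can fix $\eps$, independently of $\tau$, so that for large $N$
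\begin{equation}
\mathbb P\bigl(\|\mathbf v-\mathbf u\|^2>pN\sigma^2/4\bigr)\le p_1/4 .
\label{vu}
\end{equation}

Regard $u_j=u(\cdot,x_j)$ as elements of $L^2(d\omega)$. They are independent, and $\|u_j\|^2=\sigma^2$ by homogeneity. Let $V$ be the integral operator with kernel $u(\omega,y)$, and let $\mathcal C=\E u_j\otimes u_j=VV^*$. We have $\|V\|\le C\Lambda^{-n}$, because $\sup|\hat A_\Lambda|\le C\Lambda^{-n}$. Also $\|u\|_\infty^2\le C/\Lambda$, by (\ref{local}) and (\ref{sup}). Hence, for fixed $\tau$,
\begin{equation}
\frac{N\|\mathcal C\|}{\sigma^2}\le C\tau^{-n},\qquad\frac{\|u\|_\infty^2\log^2N}{N\sigma^2}\to0 .
\label{parameters}
\end{equation}
Write $\mathbf u^TP'\mathbf u=\Sigma_1+\Sigma_2$, where
\[
\Sigma_1=\sum_jP'_{jj}u_j^2,\qquad\Sigma_2=\sum_{j\ne l}P'_{jl}u_ju_l .
\]

\emph{The diagonal part.} By homogeneity, $\E[P'_{jj}\mid x_j]$ is constant. So for every $\omega$ the mean of $\Sigma_1$ is $\sigma^2\E\tr P'\ge2pN\sigma^2$. By (\ref{schur}), deleting one point changes $\Sigma_1$ by $\sum_j\delta_ju_j^2$, where $\sum|\delta_j|\le1$ and the $\delta_j$ do not depend on $\omega$. The integral over $\omega$ of the square of this change is at most $\|u\|_\infty^2\sigma^2$. The Efron--Stein inequality \cite[Theorem 3.1]{BLM}, integrated over $\omega$, gives
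\begin{equation}
\operatorname{Var}\Sigma_1\le N\|u\|_\infty^2\sigma^2=o(N^2\sigma^4).
\label{diag}
\end{equation}

\emph{The off-diagonal part.} Here the dependence of $P'$ on the points is removed by a bound valid for all coefficients. Since $\sum P_{jl}'^2\le N$,
\[
\int\Sigma_2^2\,d\omega\le N\|\mathcal K\|,\qquad\mathcal K=\sum_{j\neq l}(u_ju_l)\otimes(u_ju_l).
\]
We use the matrix Chernoff inequality \cite[Theorem 5.1.1]{Tropp}. For independent positive semidefinite operators $Y_j$ of norm at most $y$ on a space of dimension $d$, it states that
\[
\E\Bigl\|\sum Y_j\Bigr\|\le2\Bigl\|\sum\E Y_j\Bigr\|+y\log d .
\]
All our operators act in the span of the functions $u(\cdot,y)$, or of their pairwise products. These spaces have dimension at most $C\Lambda^{2n}$, so $\log d\le C\log N$ for large $N$.

The operator $\mathcal K$ is four times the average, over all subsets $I$ of the indices, of
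\[
\mathcal K_I=\sum_{j\in I}u_j\mathcal Su_j,\qquad\mathcal S=\sum_{l\notin I}u_l\otimes u_l .
\]
Here $u_j$ acts by multiplication. Given $\mathcal S$, the terms of $\mathcal K_I$ are independent, have norm at most $\|u\|_\infty^2\|\mathcal S\|$, and have mean $\mathcal S'=\sum_{l\notin I}u_l\mathcal Cu_l$.

The mean of $u_l\mathcal Cu_l$ has kernel $\mathcal C(\omega,\omega')^2$. By Schur's test its norm is at most
\[
\sup_\omega\int\mathcal C(\omega,\omega')^2d\omega'=\sup_\omega\|Vu(\omega,\cdot)\|^2\le\sigma^2\|\mathcal C\| .
\]
Three applications of the Chernoff inequality now give
\begin{align*}
\E\|\mathcal K_I\|&\le2N\,\E\|\mathcal S'\|+C\|u\|_\infty^2\,\E\|\mathcal S\|\log N,\\
\E\|\mathcal S'\|&\le2N\sigma^2\|\mathcal C\|+C\|u\|_\infty^2\|\mathcal C\|\log N,\\
\E\|\mathcal S\|&\le2N\|\mathcal C\|+C\sigma^2\log N .
\end{align*}
With (\ref{parameters}) these yield
\begin{equation}
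\E\Sigma_2^2\le\bigl(C\tau^{-n}+o(1)\bigr)N^2\sigma^4 .
\label{offdiag}
\end{equation}

By (\ref{diag}), (\ref{offdiag}) and Chebyshev's inequality, we can fix $\tau$ so large that $\mathbf u^TP'\mathbf u\ge pN\sigma^2$ with probability at least $1-p_1/2$, for all large $N$. Together with (\ref{vu}) and $0\le P'\le1$, this shows that
\[
\|P'^{1/2}\mathbf v\|\ge\tfrac12\sigma\sqrt{pN}\ge c\,\tau^{-n/2}
\]
with probability greater than $1-p_1$. As $\tau$ does not depend on $\eta$, this contradicts (\ref{upper}) for small $\eta$. Thus (\ref{Z}) holds, and the proof of Theorem~\ref{main} is complete.

\section{Non-uniform configurations}\label{other}

We now prove Theorem~\ref{second}. Let $\chi(\theta)$ be smooth, equal to $1$ for $\theta\le\pi-2\delta$ and to $0$ for $\theta\ge\pi-\delta$. On the sphere $\beta+1=n+2>n+\gamma$. So by Lemma~\ref{coef} the coefficients of $\chi\theta^\gamma$ are eventually negative, and (\ref{bounded}) applies to this kernel. Put $F=(1-\chi)\theta^\gamma$. Since $N_+$ is subadditive, every configuration satisfies
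\begin{equation}
N_+(M^{(\gamma)})\le C_\delta+N_+\bigl(F(\theta_{ij})\bigr).
\label{split}
\end{equation}
Recall also that deleting a point lowers $N_+$ by at most one and never raises it.

Averaging over rotations shows that some cap of radius $\pi/2-\delta$ contains at least $(1/2-C\delta)N$ of any $N$ points. The kernel $F$ vanishes on pairs in this cap. Hence $N_+\le(1/2+C\delta)N+C_\delta$. Theorem~\ref{main} gives the matching lower bound, which proves (a).

For (b), put $g(x)=\min(f(x),f(-x))$, and keep each point $x_i$ independently with probability $g(x_i)/f(x_i)$. The retained points have an even bounded density. Theorem~\ref{main} therefore gives $\liminf N_+/N\ge\frac12\int g\,d\mu$.

For the opposite bound, let $U=\{f(x)>f(-x)\}$ and $Z=\{f(x)=f(-x)\}$. Take a compact set $U'\subset U$. Choose $2\delta$ smaller than the distance between the disjoint compact sets $-U'$ and $U'\cup Z$. Among the points in $U'\cup Z$, the matrix $F(\theta_{ij})$ then vanishes except on $Z\times Z$. On this block Theorem~\ref{main} applies, with the density proportional to $f\mathbf 1_Z$, unless $Z$ has probability zero. Delete the points outside $U'\cup Z$ and use (\ref{split}):
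\[
\limsup\frac{N_+}N\le\frac12\int_Zf\,d\mu+\int_{-U}f\,d\mu+\int_{U\setminus U'}f\,d\mu .
\]
The first two terms add up to $\frac12\int g\,d\mu$, and the last can be made arbitrarily small. This proves (b).

\section{Conclusion}\label{conclusion}

On a compact two-point homogeneous space of dimension at least two, the matrices $\theta_{ij}^\gamma$ of uniform random points show only two kinds of behaviour. The number of positive eigenvalues is bounded on spheres for $\gamma\le1$ and on $\mathbb{RP}^2$ for $\gamma\le1/2$. In every other case it is $N/2+o(N)$. This includes the ordinary distance matrices of all projective spaces, and the squared distance matrices used in multidimensional scaling on all these spaces.

The Gaussian matrices $\exp(-\lambda^2\theta_{ij}^2)$ were known to fail to be positive semidefinite for suitable points \cite{DMOS}. By Theorem~\ref{main}, for uniform random points and every fixed $\lambda>0$, asymptotically half of their eigenvalues are negative.

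The assumption $n\ge2$ cannot be dropped. Divide a circle into $N$ equal arcs and take $\gamma=2$. On average, a positive proportion of the arcs contain at least four sample points and no antipode of a sample point. On such an arc every $\theta(x,x_j)^2$ is a quadratic polynomial in $x$, so the corresponding rows are linearly dependent. Hence $\E N_0\ge cN$, and (\ref{half}) fails.

We have not obtained a rate of convergence in (\ref{half}), and our arguments do not cover general Riemannian manifolds.

\section*{Appendix}

\emph{Proof of Lemma~\ref{coef}.} Put $t=\sin^2(\theta/2)$. The law of $t$ is proportional to $t^a(1-t)^bdt$. Rodrigues' formula reads
\[
t^a(1-t)^b\varphi_\ell=\frac1{(a+1)_\ell}\frac{d^\ell}{dt^\ell}\bigl[t^{a+\ell}(1-t)^{b+\ell}\bigr].
\]
For $\nu>0$, integration by parts gives
\begin{align*}
\int_0^1t^\nu\varphi_\ell\,t^a(1-t)^bdt&=\frac{(-\nu)_\ell}{(a+1)_\ell}\,\mathrm B(a+\nu+1,b+\ell+1),\\
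\int_0^1(1-t)^\nu\varphi_\ell\,t^a(1-t)^bdt&=(-1)^\ell\frac{(-\nu)_\ell}{(a+1)_\ell}\,\mathrm B(a+\ell+1,b+\nu+1).
\end{align*}
For integer $\nu$ both vanish when $\ell>\nu$. Otherwise, up to factors $1+O(1/\ell)$, they are
\[
\frac{\Gamma(a+1)\Gamma(n/2+\nu)}{\Gamma(-\nu)}\,\ell^{-n-2\nu}\quad\mbox{and}\quad(-1)^\ell\,\frac{\Gamma(a+1)\Gamma(k/2+\nu)}{\Gamma(-\nu)}\,\ell^{-(n+k)/2-2\nu}.
\]

Near $t=0$, $F$ is a series in the powers $t^{i\gamma/2+j}$ with $i\ge1$ and $j\ge0$, plus the constant $F_0$. The first term is $2^\gamma F_1t^{\gamma/2}$. Near $t=1$, $F$ has an asymptotic expansion in powers of $(1-t)^{1/2}$, beginning with $F(\pi)-2F'(\pi)(1-t)^{1/2}$.

Subtract from $F$ the finitely many terms of both expansions with exponent less than a large integer $m$. The remainder is of class $C^{m-1}$ on $[0,1]$. Its coefficients are $O(\ell^{1-m})$, by Jackson's theorem, orthogonality and $|\varphi_\ell|\le1$. Adding the contributions and using $\Gamma(-1/2)=-2\sqrt\pi$ gives the lemma, with $c_X=\Gamma(a+1)/\mathrm B(a+1,b+1)$.

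\medskip
\emph{Proof of Lemma~\ref{remez}.} Suppose that there are admissible sums $g_m$ with $|g_m|\le1/m$ on subsets of the cube of volume at least $\delta>0$. Put $R'=1+R\sqrt n$. The number of points with $|z_j|\le10R'$ is bounded; call these points near.

For any other point, $|z-z_j|$ extends holomorphically to the complex ball $|z|\le|z_j|/3$, with modulus at most $2|z_j|$. By Cauchy's estimates, on the complex ball $|z|\le2R'$ it differs from its Taylor polynomial of degree $n+1$ by at most $C|z_j|^{-n-1}$. Hence
\[
g_m(z)=\sum_{\rm near}w_j|z-z_j|+h_m(z)+\pi_m(z),
\]
where the $h_m$ are holomorphic and uniformly bounded on $|z|<2R'$, and the $\pi_m$ are polynomials of degree at most $n+1$.

The $\pi_m$ are uniformly bounded on subsets of the cube of volume $\delta$. Their coefficients are therefore bounded: otherwise a normalized subsequence would converge to a non-zero polynomial vanishing on a set of positive volume.

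Pass to a subsequence along which all three parts converge uniformly on the real ball $|z|<R'$. The limit $g$ is real analytic in this ball outside a finite set. It vanishes on the upper limit of our subsets, which has volume at least $\delta$. Since $n\ge2$, the complement of a finite set in the ball is connected, so $g\equiv0$. But near the limit of $z_1$, the function $g$ is an analytic function plus $w_1|z-z_1|$ with $|w_1|\ge1/T$. It is not differentiable there, which is a contradiction.

\end{document}
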